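\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Z}{\mathbb{Z}}

\title{Classic Nintendo Games are Hard \\ (Even If You Can't Change Anything)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that generalized Metroid is PSPACE-complete. Among the five Nintendo
franchises shown NP-hard by Aloupis, Demaine, Guo, and Viglietta, it was the
only one for which no stronger lower bound was known. Our proof also applies to
Super Metroid, Metroid: Zero Mission, and The Legend of Zelda: Link's
Awakening. The hard levels contain only walls and invulnerable enemies on fixed
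patrols, so the player cannot change anything in them. They come from a new
framework: we show that it is PSPACE-complete to cross a single row of cells,
each of which is safe according to its own explicitly written periodic pattern.
\end{abstract}

\section{Introduction}

Aloupis, Demaine, Guo, and Viglietta~\cite{Nintendo} proved NP-hardness for
Mario, Donkey Kong, Legend of Zelda, Metroid, and Pok\'emon, and
PSPACE-completeness for the Donkey Kong Country games and several Zelda games.
Most of the remaining gaps have since been closed. Super Mario Bros.\ is
PSPACE-complete~\cite{Mario}, nearly all of its sequels are
PSPACE-hard~\cite{Doors,Thirteen}, and some are undecidable when enemies may
accumulate without bound~\cite{Undecidable}. Pok\'emon is PSPACE-hard because
its boulders and walls implement the puzzle Push-1F~\cite{Push1F}. Many more
Zelda mechanics are classified in~\cite{Zelda}. For Metroid, to our knowledge,
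NP-hardness has remained the best lower bound.

In this paper we prove that Metroid is PSPACE-complete
(Theorem~\ref{t:metroid}), so that all five franchises are PSPACE-hard. The
result extends to Super Metroid and Metroid: Zero Mission. We also prove
PSPACE-completeness of Link's Awakening (Theorem~\ref{t:zelda}), one of the few
Zelda games for which the catalog in~\cite{Zelda} lists only NP-hardness.%
\footnote{Names of games and characters are trademarks of their owners.}
The problem is always \emph{reachability}: given a room, a start, and a goal,
can the player get from the start to the goal alive?

The PSPACE-hardness proofs just cited store information in objects that the
player changes back and forth, such as doors, blocks, or displaced enemies. We
need no such object. Our enemies ignore the player and patrol tracks of
different lengths, so together they form a clock of exponential period. The
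player contributes only a position along one corridor, which amounts to
logarithmically many bits. We show that this suffices to evaluate a True
Quantified Boolean Formula (TQBF) instance. The combinatorial core is
Theorem~\ref{t:hallway}, on reachability in a path whose vertices appear and
disappear periodically. Because the graph is a path, the framework requires no
Door, Crossover, or one-way gadget.

\paragraph{Related work on clocks.}
Encoding a computation in the current time goes back to Reif and
Sharir~\cite{ReifSharir} and to Sutner and Maass~\cite{SutnerMaass}. The latter
work is the closest to our framework. It proves PSPACE-hardness of reachability
in periodic time-dependent graphs, and among periodic obstacles in the plane.
Austin, Bose, Mazzocchi, and Totzke~\cite{Temporal} reduce TQBF to reachability
in temporal graphs whose edges are controlled by Presburger formulas. These
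graph models let a single vertex or edge have an exponentially long schedule,
whereas a patrol drawn on a tile map has polynomial period. Morawietz and
Wolf~\cite{Timecop} point out that the proof in~\cite{SutnerMaass} does not
carry over to patterns written out as strings. In that setting it was known to
be NP-hard to decide whether all patterns are ever~$1$ at the same
time~\cite{Alignment}. We know of no earlier PSPACE-hardness result for
reachability there, even on general graphs.

We borrow several ideas. Cai and Furst~\cite{CaiFurst} showed that a machine
with a clock can decide PSPACE while keeping very little memory between ticks.
Encoding truth assignments by residues is due to Stockmeyer and
Meyer~\cite{StockmeyerMeyer}, and Chinese remaindering in logarithmic depth is
used by Beame, Cook, and Hoover~\cite{BCH}. Confining the player to a gap in a
stream of enemies appears in the Metroid Crossover of~\cite{Nintendo}.

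\paragraph{Membership in PSPACE.}
We take the upper bound from~\cite{Nintendo}. In the generalized games
considered there, a state has polynomial size and its successor is computable in
polynomial space. Guessing the player's inputs one frame at a time therefore
puts reachability in $\mathrm{NPSPACE}=\mathrm{PSPACE}$.

\paragraph{Game model and glitches.}
As in~\cite{Nintendo}, the room may be arbitrarily large, all of its enemies are
active at once, the level specifies their initial positions and directions, and
the rules are idealized and free of glitches. A play lasts one life. We list the
rules that each proof uses, and our theorems are statements about games obeying
those rules; the levels have not been run in an emulator. Our reduction needs
patrols to keep exact time for exponentially long, so we allow for a fixed delay
whenever an enemy turns. The proof that the player cannot cheat uses only walls,
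hitboxes, bounded health, and a speed limit. In particular, it does not depend
on the physics of jumping.

\paragraph{Organization.}
Section~\ref{s:framework} develops the framework and reduces PSPACE-hardness of
a game to three properties of its enemies. Sections~\ref{s:metroid}
and~\ref{s:zelda} verify these properties for Metroid and Link's Awakening.

\section{Framework for Games with Patrols}\label{s:framework}

We first prove hardness of a discrete one-dimensional problem, and then show how
patrolling enemies simulate it.

\subsection{Hallways}

A \emph{hallway} consists of cells $0,\dots,N$ and a nonempty binary string
$z_i$ for each cell~$i$. Time is divided into \emph{slots} $s\in\Z$. Cell $i$ is
\emph{open} in slot $s$ if bit number $s\bmod |z_i|$ of $z_i$ is~$1$, and
\emph{closed} otherwise. Cells $0$ and $N$ are required to be always open.

A \emph{route} is a sequence of pairs $(i,s)$, each with cell $i$ open in
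slot~$s$, in which every step is a \emph{move} $(i,s)\to(i\pm1,s)$ or a
\emph{wait} $(i,s)\to(i,s+1)$. A \emph{crossing} is a route from cell $0$ to
cell~$N$. The starting slot is irrelevant: we may shift a crossing by a common
multiple of the lengths $|z_i|$ and prepend waits in cell~$0$.

\begin{theorem}\label{t:hallway}
Deciding whether a hallway has a crossing is PSPACE-complete. For every fixed
integer $b\ge1$, this remains true for hallways in which no four consecutive
cells are ever open together and every $|z_i|$ is congruent to $1$ modulo~$b$.
\end{theorem}

For membership in PSPACE, guess a route while storing only the cell and the slot
modulo $\prod_i|z_i|$. For hardness, fix a TQBF instance
\[
  \Psi \;=\; Q_n x_n\,\cdots\,Q_1 x_1\ \varphi(x_1,\dots,x_n),
\]
where $\varphi$ is in 3-CNF and $n\ge3$. Let $p_1,\dots,p_n$ be the $n$ smallest
primes greater than~$b$, so that $p_n=O(n\log n)$. Put $P_0=1$ and
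$P_k=p_1\cdots p_k$. We will write a program that evaluates $\Psi$, in a small
language that hallways can execute.

\paragraph{Programs.}
A \emph{test} is a condition on an integer $t$ of the form
``$t\bmod p_l\in A$'', where $A\subseteq\{0,\dots,p_l-1\}$. The constant true is
a test, and so is the negation of any test. A \emph{program} acts on a row of
Boolean registers $r_0,\dots,r_K$, and is a list of instructions of two kinds:
\begin{itemize}
\item $\textsc{Copy}(i,j,C)$, where $|i-j|=1$ and $C$ is a test, performs
  $r_j\leftarrow r_j\vee(r_i\wedge C(t))$;
\item $\textsc{Clear}(i)$, where $0<i<K$, performs $r_i\leftarrow0$.
\end{itemize}
The whole list is executed once in each \emph{round} $t=0,1,2,\dots$. Initially
$r_0=1$ and all other registers are~$0$. The program \emph{accepts} if $r_K$
ever becomes~$1$.

\paragraph{Ferry gadget.}
Each register will be a cell, and it will hold $1$ exactly when the player
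\emph{could} be in that cell. To copy a register, we send a short window of open
cells from it to its neighbor.

\begin{lemma}\label{l:ferry}
From a program we can construct, in time polynomial in $n$, $K$, and its length,
a hallway that has a crossing if and only if the program accepts. The hallway
satisfies the restrictions in Theorem~\ref{t:hallway}.
\end{lemma}

\begin{proof}
Call cell $j(n+1)$ \emph{station} $j$, for $0\le j\le K$. Between two
consecutive stations lie $n$ \emph{ferry cells}, which we label
$p_1,\dots,p_n$ from left to right. Stations are open and ferry cells are closed
except as specified below. A slot with no exception is \emph{idle}.

The instruction $\textsc{Clear}(i)$ takes two slots. Station $i$ is closed in
the first, and the second is idle.

The instruction $\textsc{Copy}(i,j,C)$ takes $n$ slots; see
Figure~\ref{f:ferry}. Let $v_1,\dots,v_n$ be the ferry cells in order from
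station $i$ to station~$j$. In the $k$th slot, for $1\le k<n$, cells $v_k$ and
$v_{k+1}$ are open. The $n$th slot is idle. However, if $C(t)$ is false in the
current round~$t$, the one among $v_1,\dots,v_n$ labeled by the prime of $C$
stays closed for the entire instruction.

Concatenate the slots of all instructions, and append idle slots until their
number $R$ is coprime to~$b$. Round $t\in\Z$ occupies slots
$tR,\dots,tR+R-1$. A station then has period $R$, and a ferry cell labeled $p_l$
has period~$Rp_l$. These numbers are coprime to $b$, so repeating each pattern
at most $b$ times makes its length congruent to $1$ modulo~$b$. The end stations
are always open. Since $n\ge3$, a run of open cells contains at most one station
and two ferry cells.

Consider routes that start in cell $0$ in the idle slot~$-1$. We claim that, in
the last slot of each instruction, they can occupy exactly the stations whose
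registers hold~$1$. During $\textsc{Clear}(i)$ no moves are possible, and only
the routes at station $i$ are cut off. During $\textsc{Copy}(i,j,C)$ every route
may stay at its station, and every route that continues must be at a station in
the last slot. The only change of station to consider is between $i$ and $j$,
and it requires visiting all of $v_1,\dots,v_n$. Going from $j$ to $i$ is
impossible, because $v_1$ is open only in the first slot and $v_n$ only in the
$(n-1)$st. If $C(t)$ is false, going from $i$ to $j$ is impossible too. If
$C(t)$ is true, a route at station $i$ can advance to $v_{k+1}$ in the $k$th
slot for each $k<n$, and step onto station $j$ in the $(n-1)$st slot. The claim
follows by induction. A route that reaches station $K$ can wait there forever,
so the claim implies the lemma.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tabular}{c|c|cccc|c}
slot & station $i$ & $v_1$ & $v_2$ & $v_3$ & $v_4$ & station $j$\\ \hline
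1 & $\circ$ & $\circ$ & $\circ$ & $\blacksquare$ & $\blacksquare$ & $\circ$\\
2 & $\circ$ & $\blacksquare$ & $\circ$ & $\circ$ & $\blacksquare$ & $\circ$\\
3 & $\circ$ & $\blacksquare$ & $\blacksquare$ & $\circ$ & $\circ$ & $\circ$\\
4 & $\circ$ & $\blacksquare$ & $\blacksquare$ & $\blacksquare$ & $\blacksquare$ & $\circ$
\end{tabular}
\caption{Ferry gadget for $n=4$ when the test is true. Circles are open cells.}
\label{f:ferry}
\end{figure}

\paragraph{Guards.}
A \emph{guard} is a formula built from tests using binary $\wedge$ and $\vee$.
Its size $|f|$ is its number of leaves. By De Morgan's laws, the negation of a
guard is a guard of the same size. We evaluate guards as series-parallel
networks, laying out conjunctions in space and disjunctions in time.

\begin{lemma}\label{l:guard}
Let $f$ be a guard, and let $i,j$ be registers at distance $d\ge|f|$. We can
construct in polynomial time a list $T(f,i,j)$ of at most $2|f|d-1$ instructions
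with the following property. If all registers strictly between $i$ and $j$
hold~$0$, then its only net effect is
$r_j\leftarrow r_j\vee(r_i\wedge f(t))$.
\end{lemma}

\begin{proof}
We use induction on $|f|+d$.
\begin{itemize}
\item If $f$ is a test and $d=1$, use $\textsc{Copy}(i,j,f)$.
\item If $f$ is a test and $d>1$, let $m$ be the neighbor of $i$ toward~$j$. Use
  $\textsc{Copy}(i,m,f)$, then $T(\mathrm{true},m,j)$, then
  $\textsc{Clear}(m)$.
\item If $f=f'\vee f''$, use $T(f',i,j)$ and then $T(f'',i,j)$.
\item If $f=f'\wedge f''$, let $m$ be the register at distance $|f'|$ from $i$
  toward~$j$. Its distance from $j$ is at least $|f''|$. Use $T(f',i,m)$, then
  $T(f'',m,j)$, then $\textsc{Clear}(m)$.
\end{itemize}
In each case the effect follows from the induction hypothesis. The length is at
most $2d-1$ in the first two cases, and at most
$(2|f'|d-1)+(2|f''|d-1)+1=2|f|d-1$ in the last two.
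\end{proof}

Let $\sigma$ be the largest size of any guard used below. Designate every
$(\sigma+1)$st register, including both ends of the row, as a \emph{main
register}. The others are scratch registers, and hold $0$ between operations.
We obtain two operations of polynomial length on main registers.
\begin{itemize}
\item ``If $f$, copy $X$ to $Y$'', for consecutive main registers $X$ and $Y$,
  performs $Y\leftarrow Y\vee(X\wedge f(t))$. This is $T(f,X,Y)$.
\item ``If $f$, clear $X$'', for $X$ not at an end of the row, performs
  $X\leftarrow X\wedge\neg f(t)$. Take a scratch register $m$ at distance
  $\sigma$ from $X$, and execute $T(\neg f,X,m)$, $\textsc{Clear}(X)$,
  $T(\mathrm{true},m,X)$, $\textsc{Clear}(m)$.
\end{itemize}

\paragraph{Clock.}
A \emph{$k$-block} is an interval of $P_k$ consecutive rounds that begins at a
multiple of~$P_k$. Define
\[
  \first_k(t)\iff P_k\mid t,\qquad
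  \last_k(t)\iff P_k\mid t+1,\qquad
  x_k(t)\iff (t\bmod P_k)\ge P_{k-1},
\]
the last for $k\ge1$. A $k$-block splits into $p_k\ge2$ consecutive
$(k-1)$-blocks, which we call its \emph{parts}. The predicate $x_k$ is false on
the first part and true on the others. For $j>k$, the predicate $x_j$ is
constant on each $k$-block.

\begin{lemma}\label{l:clock}
Guards for $\first_k$, $\last_k$, and $x_k$ can be constructed in time
polynomial in~$n$.
\end{lemma}

\begin{proof}
The first two predicates are conjunctions of $k$ tests, or true if $k=0$. For
$x_k$ and each $l\le k$, let $e_l(t)$ be the integer in $[0,P_k)$ that is
congruent to $t$ modulo $p_l$ and divisible by $P_k/p_l$. It depends only on
$t\bmod p_l$. Hence each of its $O(n\log n)$ binary digits is a test, which we
can tabulate in polynomial time. The sum $S=e_1(t)+\dots+e_k(t)$ lies in
$[0,kP_k)$ and is congruent to $t$ modulo~$P_k$. Therefore
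\[
  x_k(t)\iff \bigvee_{q=0}^{k-1}
  \bigl(\,qP_k+P_{k-1}\le S<(q+1)P_k\,\bigr).
\]
The right side has a circuit of fan-in two and depth $O(\log n)$ in these
digits. Indeed, a carry-save adder replaces three numbers by two with the same
sum in constant depth, so $O(\log n)$ layers leave two summands. The final
addition, the comparisons with precomputed constants, and the disjunction each
take depth $O(\log n)$. Unfolding the circuit gives a formula of polynomial
size. Pushing its negations down to the tests gives a guard.
\end{proof}

By substitution, $\varphi(x_1(t),\dots,x_n(t))$ also has a guard of polynomial
size.

\paragraph{Quantifiers.}
For a $k$-block $B$, let $\val(B)$ be the truth value of
$Q_kx_k\cdots Q_1x_1\,\varphi$ when $x_{k+1},\dots,x_n$ take their values
on~$B$. Every $n$-block has value~$\Psi$. For $k\ge1$, the value of a $k$-block
is the disjunction of the values of its parts if $Q_k=\exists$, and their
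conjunction if $Q_k=\forall$.

We use $2n+2$ main registers, in the order
\[
  I_n,\ I_{n-1},\ \dots,\ I_0,\ O_0,\ \dots,\ O_{n-1},\ O_n ,
\]
so that $I_n=r_0$ and $O_n=r_K$. The registers $I_k$ and $O_k$ are the input and
output of a list $\Pi_k$. Nesting the pairs in this way is what makes crossovers
unnecessary. The list $\Pi_0$ is the single operation ``if
$\varphi(x_1(t),\dots,x_n(t))$, copy $I_0$ to $O_0$''. For $k\ge1$, the list
$\Pi_k$ is as follows.
\begin{enumerate}
\item If $\first_k$, copy $I_k$ to $I_{k-1}$.
\item Execute $\Pi_{k-1}$.
\item This step is present only when $Q_k=\forall$, and each of its operations
  has the guard $\last_{k-1}\wedge\neg\last_k$. Clear $I_{k-1}$. Then, for each
  consecutive pair $X,Y$ of the sequence
  $O_{k-1},\dots,O_0,I_0,\dots,I_{k-1}$ in turn, copy $X$ to $Y$ and clear~$X$.
\item If $\last_k$, copy $O_{k-1}$ to $O_k$, clear $O_{k-1}$, and clear
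  $I_{k-1}$.
\end{enumerate}

\begin{lemma}\label{l:quantifier}
Suppose that all registers strictly between $I_k$ and $O_k$ hold $0$, and that
$\Pi_k$ is executed for each round of a $k$-block $B$ in order. Then the only
net effect is $O_k\leftarrow O_k\vee(I_k\wedge\val(B))$.
\end{lemma}

\begin{proof}
For $k=0$ this is the definition of $\Pi_0$. Let $k\ge1$, let $y$ be the content
of $I_k$, and let $y_1,\dots,y_{p_k}$ be the values of the parts of~$B$. Step~1
acts only at the start of the first part, where it sets $I_{k-1}=y$. Steps~3
and~4 act only at the end of a part. Thus nothing intervenes between the
executions of $\Pi_{k-1}$ within a part. The induction hypothesis applies to
each part that starts with zeros strictly between $I_{k-1}$ and $O_{k-1}$, and
it restores those zeros.

If $Q_k=\exists$, then $I_{k-1}$ keeps the value $y$, and after the $j$th part
$O_{k-1}=y\wedge(y_1\vee\dots\vee y_j)$.

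If $Q_k=\forall$, we claim that the $j$th part starts with
$I_{k-1}=y\wedge y_1\wedge\dots\wedge y_{j-1}$ and with zeros in all other
registers strictly between $I_k$ and~$O_k$. This holds for $j=1$. If it holds
for $j$, then the executions of $\Pi_{k-1}$ produce
$O_{k-1}=y\wedge y_1\wedge\dots\wedge y_j$. For $j<p_k$, Step~3 erases
$I_{k-1}$ and carries this bit through the empty registers into $I_{k-1}$,
leaving zeros behind. So the claim holds for $j+1$.

In both cases $O_{k-1}=y\wedge\val(B)$ when Step~4 acts. That step copies the
bit to $O_k$ and clears the only two inner registers that may be nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hallway}]
The list $\Pi_n$ has $O(n^2)$ guarded operations and never clears $I_n$ or
$O_n$. By Lemmas~\ref{l:guard} and~\ref{l:clock}, it expands in polynomial time
into a program. Since $I_n=1$, Lemma~\ref{l:quantifier} shows that each
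$n$-block performs $O_n\leftarrow O_n\vee\Psi$. Hence the program accepts
exactly when $\Psi$ is true. Lemma~\ref{l:ferry} turns it into the required
hallway.
\end{proof}

\subsection{Framework for PSPACE-hardness}

An enemy that closes a cell must go somewhere while the cell is open. We
therefore replace each cell by a long dead end, called a \emph{zone}, in which
enemies travel back and forth. The player can enter the dead end too, and we
must show that this gives no advantage.

Suppose that the frames of a game occur at equally spaced times starting
from~$0$, at most one time unit apart. We say that the game \emph{has patrols}
if there are constants $c\ge1$ and $\kappa\in\mathbb{N}$ and a rational constant
$\beta\ge0$ for which the following construction is possible.

We are given periods $\lambda_0,\dots,\lambda_N\ge10c$, each in $2\Z+\beta$. In
time polynomial in $\sum_i\lambda_i$, we can build a level with zones
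$0,\dots,N$ and list a set of \emph{phases} for each zone~$i$. Phases are
numbers modulo $\lambda_i$, and every real number is within $1/2$ of a phase.
For each phase we may choose whether to place a \emph{patrol} with that phase in
the zone. Within zone $i$, write $\|\theta\|$ for the distance from $\theta$ to
$\lambda_i\Z$. For every choice of patrols, the level must have these three
properties.

\paragraph{Depth.}
In each frame, the player has a zone $i$ and a \emph{depth}
$u\in[0,\lambda_i/2]$. From one frame to the next, either the zone is unchanged
and the depth changes by at most $c$, or the zone changes by one and both depths
are at most~$c$. The start is in zone $0$ and the goal is in zone~$N$.

\paragraph{Contact.}
Whatever the player does, a patrol with phase $a$ has depth $\|\tau-a\|$ at
time~$\tau$. Call a frame a \emph{contact} if the player's depth is within $1/2$
of the depth of a patrol in the player's zone. A winning play has at most
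$\kappa$ contacts.

\paragraph{Rest.}
Call a zone \emph{calm} while all of its patrols have depth greater than~$c$.
Each zone has a \emph{rest spot}; the first is the start and the last is the
goal. The player can remain unharmed at a rest spot while its zone is calm. The
player can also travel unharmed from a rest spot to that of either neighboring
zone in time at most $c$, provided both zones are calm during the trip.

\begin{theorem}\label{t:framework}
Reachability is PSPACE-hard in every game that has patrols.
\end{theorem}

\begin{proof}
Choose an integer $b\ge1$ with $b\beta\in2\Z$, and let $H$ be a hallway
satisfying the restrictions of Theorem~\ref{t:hallway} for this~$b$. Join
$\kappa+1$ copies of $H$ in series, identifying the last cell of each copy with
the first cell of the next. Let $z_0,\dots,z_N$ be the patterns of the resulting
hallway.

Fix a constant $\Delta\ge10c$ in $2\Z+\beta$, and let slot $s$ stand for the
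time interval $[s\Delta,(s+1)\Delta]$. Put $\lambda_i=|z_i|\Delta$. Since
$|z_i|\equiv1\pmod b$, we have $\lambda_i\in2\Z+\beta$. Let $D_i$ be the set of
real times within distance $1$ of a slot in which cell $i$ is closed. This set
has period $\lambda_i$ and is a union of intervals of length greater
than~$\Delta$. In zone~$i$, place a patrol at exactly those phases within $1/2$
of~$D_i$. The construction takes polynomial time. We show that the level can be
won if and only if $H$ has a crossing.

\medskip\noindent\emph{From a crossing to a win.}
Runs of open cells in $H$ have length at most three, so we may assume that its
crossing makes at most two moves per slot. By crossing the copies in turn and
waiting between them, we get a crossing of the joined hallway that starts at
$(0,0)$ and has the same property.

A patrol has depth at most $c$ only within time $c$ of its phase. So if cell $i$
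is open in slots $s,\dots,s'$, then zone $i$ is calm throughout
\[
  [\,s\Delta+c+2,\ (s'+1)\Delta-c-2\,].
\]
Zone $0$ is always calm. The player performs the moves of slot $s$ consecutively
from the first frame after time $s\Delta+c+2$, and otherwise stays at the
current rest spot. These moves are finished by time $s\Delta+3c+3$, which is
before $(s+1)\Delta-c-2$. Hence every zone is calm whenever the player uses it,
and the player reaches the goal unharmed.

\medskip\noindent\emph{From a win to a crossing.}
Take a winning play. The end cells of the copies have no patrols, and there are
at most $\kappa$ contacts, so some copy has no contact in any of its zones. The
player's zone changes by at most one per frame. Thus some interval of frames
begins in the first zone of this copy, ends in its last zone, and stays within
the copy. We claim that in each of these frames, with time $\tau$, zone~$i$, and
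depth~$u$,
\begin{equation}\label{e:window}
  J=[\tau-u,\tau+u]\quad\text{is disjoint from } D_i .
\end{equation}

First, neither endpoint of $J$ is in $D_i$. Otherwise there would be a patrol
whose phase $a$ is within $1/2$ of $\tau\pm u$. Its depth $\|\tau-a\|$ would be
within $1/2$ of $\|u\|=u$, giving a contact. Consequently, if $J$ meets $D_i$,
then $J$ contains an entire interval of $D_i$ of length greater than~$\Delta$.

We now prove~\eqref{e:window} by induction on the frame. In the first frame,
$D_i$ is empty. If the player has just changed zones, then $J$ has length at
most $2c<\Delta$, so it misses~$D_i$. Otherwise, the interval $J'$ of the
previous frame misses the same set~$D_i$. Each endpoint has moved by at most
$c+1$, so the portions of $J$ to the left and to the right of $J'$ each have
length at most $c+1<\Delta$. Neither can contain such an interval of $D_i$,
which proves the claim.

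In particular $\tau\notin D_i$, so cell $i$ is open in every slot that meets
$[\tau-1,\tau+1]$. Associate to each frame the pair
$(i,\lfloor\tau/\Delta\rfloor)$. If consecutive frames give $(i,s)$ and
$(i',s')$, then $s'\in\{s,s+1\}$, $|i-i'|\le1$, and all of $(i,s)$, $(i,s')$,
$(i',s')$ are open. So the two pairs are joined by at most one wait followed by
at most one move. Together these steps form a crossing of~$H$.
\end{proof}

\begin{remark}
The use of many different periods is essential. A hallway can be solved by graph
search in time polynomial in its size and in the least common multiple of its
pattern lengths. For our hallways this multiple is exponential, and so is the
duration of a winning play.
\end{remark}

\section{Metroid}\label{s:metroid}

Metroid, released by Nintendo in 1986, is a side-view exploration game whose
heroine, Samus, runs, jumps, shoots, and rolls into a Morph Ball. Its vertical
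shafts are often guarded by \emph{Rippers}, armored creatures that fly
horizontally from wall to wall. As in~\cite{Nintendo}, Samus carries only her
basic beam and the Morph Ball. The beam has no effect on Rippers.

We measure length in tiles, and take as our time unit the time a Ripper needs to
fly one tile, which is at least one frame. Hitboxes are closed axis-parallel
rectangles. We use the following rules.

\begin{enumerate}[label=(M\arabic*)]
\item In every posture, Samus's hitbox is at least half a tile wide and half a
  tile tall. It does not penetrate solid tiles, and its center moves at most one
  tile per frame.
\item A Ripper's hitbox is one tile wide, between half a tile and one tile tall,
  and centered in its row. A Ripper starts on a given tile, heading left or
  right, and flies at unit speed. On meeting a solid tile it pauses for a fixed
  rational time $\delta\in[0,1]$ and reverses. Rippers pass through one another,
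  and nothing Samus does affects them.
\item Touching a Ripper costs Samus a fixed amount of health, unless she was hit
  within the last constant number of frames. Her health is bounded by a
  constant, and she regains it only from pickups, such as those left by dead
  enemies.
\item Samus can stand still, and can climb and descend a zigzag shaft.
  Precisely, there are integers $w\ge1$ and $h\ge2$, with $h$ exceeding her
  height, such that in the layout below she can travel in either direction
  between consecutive rest spots in bounded time, touching no band other than
  those two.
\end{enumerate}
For the original game we take $w=3$ and $h=4$ in (M4). Going up is then a running
jump across a three-tile gap onto a ledge four tiles higher, and going down is
running off that ledge. The proof works for any values of these constants.

\begin{theorem}\label{t:metroid}
Reachability in generalized Metroid is PSPACE-complete, even for a single room
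that contains only solid tiles and Rippers.
\end{theorem}

\begin{proof}
We show that Metroid has patrols, with $\beta=2\delta$ and a constant $c$ that
is large in terms of $w$ and the travel time in (M4).

Given the periods, define integers $W_i$ by $\lambda_i=2(W_i-1)+2\delta$.
Zone $i$ is the empty \emph{band}
\[
  [0,W_i]\times[hi,h(i+1)]\quad\text{for even } i,\qquad
  [w-W_i,w]\times[hi,h(i+1)]\quad\text{for odd } i .
\]
All other tiles are solid; see Figure~\ref{f:metroid}. Consecutive bands meet
only in the \emph{shaft} $0\le x\le w$. In band~$i$, let $\xi$ denote horizontal
distance from the wall at its shaft end. Thus $\xi=x$ for even $i$, and
$\xi=w-x$ for odd~$i$. The floor of the band is solid for $\xi>w$, and the rest
spot is on this floor at $\xi=w+1/2$.

\begin{figure}[htbp]
\centering
\begin{minipage}{0.62\linewidth}
\begin{verbatim}
###########..............<.....#
###########..............<.....#   band i+2
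###########..............<.....#
###########...*..........<.....#
####..>.......##################
####..>.......##################   band i+1
####..>.......##################
####..>...*...##################
###########........>...#########
###########........>...#########   band i
###########........>...#########
###########...*....>...#########
\end{verbatim}
\end{minipage}
\caption{Three zones for Metroid, with $w=3$ and $h=4$. Stars are rest spots and
arrows are Rippers. Actual bands are much longer and hold many patrols.}
\label{f:metroid}
\end{figure}

A patrol is a column of $h$ Rippers, one in each row of the band, with a common
heading. By (M2), its round trip takes time $\lambda_i$. Let its phase $a$ be the
midpoint of a pause at the shaft end. At time $\tau$ its Rippers are centered at
\begin{equation}\label{e:ripper}
  \xi=\tfrac12+\min\bigl\{W_i-1,\ \max\{0,\ \|\tau-a\|-\delta/2\}\bigr\}.
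\end{equation}
The possible starting columns and headings give the phases $\pm(j+\delta/2)$ for
$0\le j\le W_i-1$. Cyclically consecutive phases differ by $1$ or $\delta$, so
every real number is within $1/2$ of a phase.

\emph{Depth.} Samus's zone is the band containing her center, with ties broken
upward. Let $\xi^*$ be the point of $[1/2,W_i-1/2]$ nearest to the
$\xi$-coordinate of her center, and define her depth as
$u=\xi^*-1/2+\delta/2$. By (M1), within a zone her depth changes by at most $1$
per frame, and her zone changes by at most one. Her center has $x\ge0$ in even
bands and $x\le w$ in odd bands. So if she changes zones, then $\xi\le w+1$ in
both frames, and both depths are at most~$c$.

\emph{Contact.} Suppose that a patrol in her zone has depth within $1/2$ of~$u$.
The right side of~\eqref{e:ripper} is a $1$-Lipschitz function of the depth
$\|\tau-a\|$, and equals $\xi^*$ at depth~$u$. Hence the horizontal extent of
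each Ripper of the patrol contains~$\xi^*$. So does that of Samus, since it is an
interval of length at least $1/2$ inside $[0,W_i]$. Now consider the Ripper in
the row containing her center. Their centers differ vertically by at most $1/2$,
and both hitboxes have height at least $1/2$. Thus she touches this Ripper. The
room has no pickups and no killable enemies, so by (M3) she survives only a
bounded number of hits. Every contact is a hit or follows one within a bounded
number of frames. This gives the constant~$\kappa$.

\emph{Rest.} By (M4), while resting or traveling Samus touches only the one or
two bands concerned, and stays within a bounded distance of the shaft. Rippers
never leave their bands. By~\eqref{e:ripper}, those of depth greater than $c$
are too far from the shaft to touch her.

Theorem~\ref{t:framework} now gives hardness. The upper bound was discussed in
the Introduction.
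\end{proof}

\paragraph{Other Metroid games.}
Super Metroid and Metroid: Zero Mission also have Rippers that are immune to the
basic beam, and we model them by the same four rules. Samus has additional moves
in these games, including wall jumping and morphing in midair. These are
harmless, because the proofs of Depth and Contact allow any motion consistent
with (M1). Theorem~\ref{t:metroid} therefore holds for both games. We make no
claim about the other Metroid games, or about inventories that let Samus freeze
or destroy Rippers.

\section{The Legend of Zelda: Link's Awakening}\label{s:zelda}

Link's Awakening, released for the Game Boy in 1993, is played from an overhead
view. Its dungeons contain \emph{Sparks}, balls of electricity that circle walls
either clockwise or counterclockwise. We give Link no items, so he cannot remove
them.

The time unit is now the time a Spark needs to travel one tile, again at least
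one frame. We use the following rules.

\begin{enumerate}[label=(Z\arabic*)]
\item Link's hitbox has sides of length at least $1/2$ and less than~$1$. It does
  not penetrate walls, and its center moves less than half a tile per frame. He
  can stand still, or walk along a row of tiles at constant speed.
\item A Spark's hitbox is a unit square. A Spark placed beside a free-standing
  rectangular wall, with a given heading, circles that wall through the centers
  of the surrounding tiles. It moves at unit speed and pauses for a fixed
  rational time $\delta\in[0,1]$ at each corner. It is unaffected by Link and by
  other Sparks.
\item Damage works as in (M3).
\end{enumerate}

\begin{theorem}\label{t:zelda}
Reachability in generalized Link's Awakening is PSPACE-complete, even for a
single room that contains only walls and Sparks.
\end{theorem}

\begin{proof}
We show that the game has patrols, with $\beta=4\delta$ and a sufficiently large
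constant~$c$. Put the centers of the tiles at integer points, and define
integers $L_i$ by $\lambda_i=2L_i+4+4\delta$. \emph{Ring} $i$ is the boundary of
the rectangle
\[
  [2i,2i+2]\times[0,L_i]\quad\text{for even } i,\qquad
  [2i,2i+2]\times[-L_i,0]\quad\text{for odd } i .
\]
Tiles centered on a ring are empty, and all others are walls; see
Figure~\ref{f:zelda}. Each ring surrounds a free-standing wall. Consecutive rings
share one corner, and other pairs of rings are disjoint. No $2\times2$ square of
tiles is empty, and any two adjacent empty tiles are consecutive on some ring.
The rest spot of zone $i$ is $(2i+1,0)$.

\begin{figure}[htbp]
\centering
\begin{minipage}{0.17\linewidth}
\begin{verbatim}
###########
#####...###
#...#.#.###
#.#.#.#.###
#.#.#.#.###
#.*.*.*.*.#
###.#.#.#.#
###...#.#.#
#######...#
###########
\end{verbatim}
\end{minipage}
\caption{Four zones for Link's Awakening, with Sparks omitted. Stars are rest
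spots.}
\label{f:zelda}
\end{figure}

Let $\gamma_i(\theta)$ be the position of a clockwise Spark on ring $i$ at time
$\theta$ after it passes the rest spot. This function is $1$-Lipschitz with
period $\lambda_i$, and $\gamma_i(-\theta)$ describes a counterclockwise Spark.
A patrol with phase $a$ is the pair of Sparks at $\gamma_i(\tau-a)$ and
$\gamma_i(a-\tau)$. The available phases are those for which, at time $0$, the
Sparks are arriving at or leaving the centers of tiles. Consecutive phases are at
most $1$ apart.

\emph{Depth.} Link's center is always within $\ell_\infty$-distance $1/4$ of a
ring. To see this, consider its two offsets from the center of its tile. If both
exceeded $1/4$ in absolute value, his hitbox would overlap a $2\times2$ square of
tiles, which is impossible. If neither does, we are done. If exactly one does,
his hitbox overlaps an adjacent empty tile, and he is within $1/4$ of the
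segment joining the two tile centers.

In each frame, choose a point $\gamma_i(\theta)$ within $1/4$ of his center, and
give him zone $i$ and depth $\|\theta\|$. By (Z1), the points chosen in
consecutive frames are at $\ell_\infty$-distance less than~$1$. They therefore
lie on unit segments of their respective rings that share an endpoint. If the
ring is the same, the depth changes by at most $2+3\delta$. Otherwise the shared
endpoint is the common corner of two consecutive rings, and both depths are at
most $2+2\delta$.

\emph{Contact.} If a patrol in his zone has depth within $1/2$ of $\|\theta\|$,
then one of its two Sparks is at $\gamma_i(\theta')$ for some $\theta'$ with
$|\theta'-\theta|\le1/2$. This Spark's center is within $3/4$ of Link's in each
coordinate, so their hitboxes touch. Rule (Z3) bounds the number of such frames
in a winning play.

\emph{Rest.} At rest spot $i$, Link's hitbox lies in the interior of a tile that
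belongs only to ring~$i$. Walking straight to a neighboring rest spot, he touches
only tiles of those two rings. Sparks stay within the tiles of their own rings,
and those of depth greater than $c$ are far from the row $y=0$.

Hardness follows from Theorem~\ref{t:framework}, and the upper bound is again
the one in the Introduction.
\end{proof}

\end{document}
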